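\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{question}{Question}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\cat}{{}^\frown}

\title{Convex sets of every countable order in duals of non-reflexive spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the ordinal at which the iterated weak$^*$ derived sets of a convex set stabilize. We show that the dual of every non-reflexive Banach space contains a weak$^*$ dense convex body of any prescribed countable order $\alpha\geq 1$. Limit ordinals are included, which answers a question of Silber. If the space is not quasi-reflexive, the body can be absolutely convex. We also find all possible orders for two classes of non-separable spaces.
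\end{abstract}

\maketitle

\section{Introduction and statement of main results}

For a real Banach space $X$ and a set $A\subseteq X^*$, the weak$^*$ derived set of $A$ is
\begin{equation*}
    A^{(1)}=\bigcup_{n=1}^\infty \overline{A\cap nB_{X^*}}^{w^*},
\end{equation*}
the union of the weak$^*$ closures of the bounded subsets of $A$. One iterates this operation by putting $A^{(0)}=A$, $A^{(\beta+1)}=(A^{(\beta)})^{(1)}$, and $A^{(\lambda)}=\bigcup_{\beta<\lambda}A^{(\beta)}$ for limit ordinals $\lambda$. The first $\alpha$ with $A^{(\alpha)}=A^{(\alpha+1)}$ is called the \emph{order} of $A$. For convex $A$, the Krein--\v{S}mulyan theorem shows that this is the stage at which the weak$^*$ closure of $A$ is reached.

Which orders occur depends on whether $X$ is reflexive, and on whether it is quasi-reflexive, meaning that $\dim X^{**}/X<\infty$. The following results are due to Ostrovskii.

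\begin{thm}
Let $X$ be a Banach space and $\alpha$ a countable successor ordinal.
\begin{enumerate}
    \item \cite{Ost11} All convex subsets of $X^*$ have order at most $1$ exactly when $X$ is reflexive. All absolutely convex subsets have order at most $1$ exactly when $X$ is quasi-reflexive.
    \item \cite{Ost87} If $X$ is separable and not quasi-reflexive, then some subspace $A$ of $X^*$ satisfies $A^{(\alpha-1)}\neq A^{(\alpha)}=X^*$.
    \item \cite{Ost23} If $X$ is not reflexive, then some convex subset of $X^*$ has order $\alpha$.
\end{enumerate}
\end{thm}

Statement (3) extends the work of Silber \cite{Sil21}, who had obtained the finite orders and the order $\omega+1$. When $X$ is separable, every order is countable, and a Baire category argument excludes limit ordinals as orders of subspaces (see \cite{HS}). Silber asked in \cite[Section 3]{Sil21} whether a convex set in the dual of a separable space can have a limit ordinal as its order. The problem is recorded as open in \cite{Sil23}, which was written after \cite{Ost23}, and we know of no later solution.

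We show that every countable limit ordinal occurs, and that it does so in the dual of every non-reflexive space.

\begin{thm}
Let $X$ be a non-reflexive Banach space and let $\alpha\geq1$ be any countable ordinal. There is a norm closed convex set $A$ with $B_{X^*}\subseteq A\subseteq X^*$ such that $A^{(\alpha)}=X^*$, while each $A^{(\beta)}$ with $\beta<\alpha$ lies in a closed half-space. In particular, $A$ has order $\alpha$.
\end{thm}

So for separable non-reflexive $X$ the orders of convex subsets of $X^*$ are precisely the countable ordinals. The theorem adds to (3) for successor ordinals as well: the sets in \cite{Sil21,Ost23} are not weak$^*$ dense, whereas ours exhaust the dual, as the subspaces in (2) do.

The construction also produces uncountable orders. Weakly Lindel\"of determined (WLD) spaces are recalled before Theorem \ref{ThmUncountable}. They include all weakly compactly generated spaces, and so all quasi-reflexive spaces \cite{Val}.

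\begin{thm}
If $X$ is WLD, non-separable and non-reflexive, then the orders of convex subsets of $X^*$ are precisely the ordinals $\alpha\leq\omega_1$. If $X$ has infinite density $\kappa$ and contains $\ell_1(\kappa)$, then they are precisely the ordinals $\alpha<\kappa^+$.
\end{thm}

Thus every ordinal is the order of some convex set. Moreover, the possible orders are now known for every quasi-reflexive space, which is the setting of the second question in \cite{Sil21}. Finally, limit orders are compatible with symmetry whenever (1) allows it.

\begin{thm}
Let $X$ be a non-quasi-reflexive Banach space and let $\alpha\geq 1$ be any countable ordinal. There is a norm closed absolutely convex set $A$ with $B_{X^*}\subseteq A\subseteq X^*$ such that $A^{(\alpha)}=X^*$, while no $A^{(\beta)}$ with $\beta<\alpha$ is norm dense.
\end{thm}

The new case here is that of limit $\alpha$. For successor ordinals the statement is essentially contained in \cite{Ost87} and in the examples of open sets that Garc\'ia, Kalenda and Maestre \cite[Section 4]{GKM} derived from it.

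The three results are Theorems \ref{ThmMain}, \ref{ThmUncountable} and \ref{ThmAbs} below. The sets in \cite{Ost11,Sil21,Ost23} are convex hulls of explicit vectors. We instead cut our sets out by a well-founded family of conditions, in which a condition survives one more derivation as long as its successors hold. This scheme comes from \cite{Ost87}, where the conditions are linear equations involving infinitely many independent elements of $X^{**}/X$. We change it in two ways. First, we use convex inequalities, all with the same right-hand side, so that non-reflexivity suffices. Second, we leave slack in the inequalities, so that any given functional is affected by only finitely many trees of the family. The second change is what yields limit orders.

\section{Proofs of main results}

We will use without comment that the sets $A^{(\beta)}$ increase with $\beta$. If $A^{(\alpha)}$ is weak$^*$ closed and differs from every $A^{(\beta)}$ with $\beta<\alpha$, then $A$ has order $\alpha$.

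For finite sequences $s$ and $t$ we write $s\sqsupseteq t$ if $t$ is an initial segment of $s$, possibly equal to $s$. We say that $s$ \emph{lies above} a set $F$ if $s\sqsupseteq t$ for some $t\in F$. The sequence obtained by appending $j$ to $t$ is denoted by $t\cat j$.

Let $\kappa$ be an infinite cardinal, and let $D$ be the set of all finite subsets of $\kappa$, directed by inclusion. Only $\kappa=\omega$ is needed for the first theorem. A \emph{$\kappa$-system} in $X$ will mean a family $(u_j)_{j\in D}$ in $B_X$ together with a bounded set $P\subseteq X^*$ such that
\begin{itemize}
    \item[(S1)] each $f\in P$ satisfies $f(u_j)\geq0$ for all $j\in D$, and $f(u_j)=1$ for all but finitely many $j\in D$;
    \item[(S2)] $0\in\overline{P}^{w^*}$.
\end{itemize}

\begin{lemma}\label{LemSystem}
Let $X$ be a Banach space.
\begin{enumerate}
    \item If $X$ is not reflexive, it has an $\omega$-system with $P$ countable.
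    \item If $X$ contains an isomorphic copy of $\ell_1(\kappa)$, it has a $\kappa$-system and a biorthogonal system $(x_r,x_r^*)_{r\in\Gamma}$ with $|\Gamma|=\kappa$ such that
    \begin{equation}\label{EqIndep}
        f(x_r)=0\quad\text{and}\quad x_r^*(u_j)=0\qquad(f\in P,\ j\in D,\ r\in\Gamma).
    \end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By James' characterization of reflexivity \cite{James}, there are a sequence $(y_n)_{n\geq0}$ in $B_X$ and a bounded sequence $(g_k)_{k\geq0}$ in $X^*$ with $g_k(y_n)=1$ for $k\leq n$ and $g_k(y_n)=0$ for $k>n$. Let $g$ be a weak$^*$ cluster point of $(g_k)$. It vanishes at every $y_n$. Put $P=\{g_k-g:k\geq0\}$ and $u_j=y_{\max j}$, where $\max\emptyset=0$. Then (S2) is clear. Condition (S1) holds because, for each $k$, only finitely many $j\in D$ have $\max j<k$.

(2) Take a set $\Gamma$ of cardinality $\kappa$ disjoint from $D$, and a family $(e_i)_{i\in D\cup\Gamma}$ in $B_X$ equivalent to the unit vector basis of $\ell_1(D\cup\Gamma)$. By the Hahn--Banach theorem there is a constant $L$ such that every function from $D\cup\Gamma$ to $\{0,1\}$ has the form $i\mapsto x^*(e_i)$ with $\norm{x^*}\leq L$. Choose such functionals $x_r^*$ for the indicator of $\{r\}$, where $r\in\Gamma$, and $g_H$ for the indicator of $D\setminus H$, where $H\subseteq D$ is finite. A weak$^*$ cluster point $g$ of the net $(g_H)$ vanishes at every $e_i$. Now take $u_j=e_j$, $x_r=e_r$ and $P=\{g_H-g: H\subseteq D\text{ finite}\}$.
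\end{proof}

Fix a $\kappa$-system in $X$. For $x^*\in X^*$ and $j\in D$ put
\begin{equation*}
    v_j(x^*)=\inf_{i\supseteq j}x^*(u_i),\qquad \ell(x^*)=\sup_{j\in D}v_j(x^*)=\liminf_{j\in D}x^*(u_j).
\end{equation*}

\begin{lemma}\label{LemV}
The functions $v_j$ and $\ell$ are concave and $1$-Lipschitz, and each $v_j$ is weak$^*$ upper semicontinuous. For $i\subseteq j$ we have
\begin{equation*}
    -\norm{x^*}\leq v_i(x^*)\leq v_j(x^*)\leq\ell(x^*)\leq\norm{x^*}.
\end{equation*}
For every $f\in P$ there is a finite set $D_f\subseteq D$ such that, for all $x^*\in X^*$ and $M\geq0$,
\begin{align*}
    v_j(x^*+Mf)&\geq v_j(x^*) &&\text{for } j\in D,\\
    v_j(x^*+Mf)&= v_j(x^*)+M &&\text{for } j\in D\setminus D_f.
\end{align*}
In particular, $\ell(x^*+Mf)\geq\ell(x^*)$.
\end{lemma}

\begin{proof}
Each $v_j$ is an infimum of weak$^*$ continuous linear functionals of norm at most $1$, and $\ell$ is the pointwise limit of the increasing net $(v_j)$. This gives the first two sentences. For the rest, apply (S1), and let $D_f$ consist of all subsets of the finitely many $i\in D$ with $f(u_i)\neq1$.
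\end{proof}

For each ordinal $\gamma$ with $0<\gamma<\kappa^+$, fix a surjection $\theta_\gamma\colon\kappa\to\gamma$. For non-empty $j\in D$ let $\gamma[j]=\max\{\theta_\gamma(\xi):\xi\in j\}$. Then
\begin{equation}\label{EqRank}
    \gamma[j]<\gamma,\quad\text{and for each }\beta<\gamma\text{ we have }\gamma[j]\geq\beta\text{ for all sufficiently large }j.
\end{equation}

The construction depends on the following data, which will be chosen separately for each application:
\begin{itemize}
    \item a weak$^*$ closed convex set $K\subseteq X^*$ such that $K+Mf\subseteq K$ for all $f\in P$ and $M\geq0$;
    \item a set $\Gamma$, and an ordinal $\rho(r)<\kappa^+$ for each $r\in\Gamma$;
    \item for each $r\in\Gamma$, a weak$^*$ continuous affine function $\varphi_r\colon X^*\to\mathbb{R}$ such that $\varphi_r(x^*+Mf)=\varphi_r(x^*)$ for all $x^*\in X^*$, $f\in P$ and $M\geq0$.
\end{itemize}

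By recursion on length we define a set $T$ of finite sequences and, for each $t\in T$, a rank $\rho(t)$, a set $j(t)\in D$ and a function $\varphi_t\colon X^*\to\mathbb{R}$. The sequences of length one, called roots, are the elements $r\in\Gamma$. For them $\rho(r)$ and $\varphi_r$ are given, and $j(r)=\emptyset$. A sequence of rank $0$ has no proper extensions in $T$. If $t\in T$ and $\rho(t)>0$, then for every $j\in D$ with $j\supsetneq j(t)$ we put $t\cat j$ into $T$ and set
\begin{equation}\label{EqPhi}
    \rho(t\cat j)=\rho(t)[j],\qquad j(t\cat j)=j,\qquad \varphi_{t\cat j}=v_j+|j|\,(\varphi_t-v_j).
\end{equation}

Note that $\varphi_{t\cat j}=|j|\varphi_t+(|j|-1)(-v_j)$ and $|j|\geq1$. So Lemma \ref{LemV} and induction on length show that every $\varphi_t$ is convex, norm continuous and weak$^*$ lower semicontinuous, and that
\begin{equation}\label{EqMono}
    \varphi_t(x^*+Mf)\leq\varphi_t(x^*)\qquad(x^*\in X^*,\ f\in P,\ M\geq0).
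\end{equation}
Consequently
\begin{equation}\label{EqA}
    A=\{x^*\in K:\ \varphi_t(x^*)\leq\ell(x^*)\text{ for all }t\in T\}
\end{equation}
is a norm closed convex set. We first check that the inequality indexed by $t$ survives $\rho(t)$ derivations.

\begin{lemma}\label{LemLower}
If $t\in T$ and $\beta\leq\rho(t)$, then $\varphi_t\leq\ell$ on $A^{(\beta)}$.
\end{lemma}

\begin{proof}
We use induction on $\beta$, for all $t$ at once. The case $\beta=0$ and the limit steps follow from the definitions. Assume the statement for $\beta$, and let $\rho(t)\geq\beta+1$ and $x^*\in A^{(\beta+1)}$. Choose $R$ such that $x^*$ is in the weak$^*$ closure of $A^{(\beta)}\cap RB_{X^*}$.

By \eqref{EqRank}, for all sufficiently large $j$ we have $t\cat j\in T$ and $\rho(t\cat j)\geq\beta$. For such $j$ the induction hypothesis gives $\varphi_{t\cat j}\leq\ell\leq R$ on $A^{(\beta)}\cap RB_{X^*}$. Hence $\varphi_{t\cat j}(x^*)\leq R$, by lower semicontinuity. Since $\norm{x^*}\leq R$, formula \eqref{EqPhi} yields
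\begin{equation*}
    \varphi_t(x^*)=v_j(x^*)+\frac{\varphi_{t\cat j}(x^*)-v_j(x^*)}{|j|}\leq\ell(x^*)+\frac{2R}{|j|}.
\end{equation*}
As $|j|$ can be arbitrarily large, $\varphi_t(x^*)\leq\ell(x^*)$.
\end{proof}

For the opposite direction, call $t\in T$ \emph{safe} for $x^*$ if $\varphi_t(x^*)\leq v_{j(t)}(x^*)$.

\begin{lemma}\label{LemSafe}
If $t$ is safe for $x^*$, then $\varphi_s(x^*)\leq\ell(x^*)$ for all $s\in T$ with $s\sqsupseteq t$.
\end{lemma}

\begin{proof}
If $t\cat j\in T$, then $\varphi_t(x^*)\leq v_{j(t)}(x^*)\leq v_j(x^*)$, and \eqref{EqPhi} shows that $t\cat j$ is safe for $x^*$. By induction every $s\sqsupseteq t$ is safe for $x^*$. It remains to recall that $v_{j(s)}\leq\ell$.
\end{proof}

\begin{lemma}\label{LemUpper}
Let $\beta$ be an ordinal and $F\subseteq T$ a finite set with $\rho(t)<\beta$ for all $t\in F$. Suppose that $x^*\in K$ satisfies $\varphi_s(x^*)\leq\ell(x^*)$ for every $s\in T$ not lying above $F$. Then $x^*\in A^{(\beta)}$.
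\end{lemma}

\begin{proof}
We use induction on $\beta$. If $F$ is empty, which is necessarily so when $\beta=0$, then $x^*\in A$. Otherwise let $\gamma=\max_{t\in F}\rho(t)<\beta$, and choose $M\geq0$ with
\begin{equation*}
    \varphi_t(x^*)\leq v_\emptyset(x^*)+M\qquad(t\in F).
\end{equation*}
We claim that $x^*+MP\subseteq A^{(\gamma)}$. This will finish the proof: the set $x^*+MP$ is bounded and has $x^*$ in its weak$^*$ closure by (S2), so $x^*\in A^{(\gamma+1)}\subseteq A^{(\beta)}$.

Fix $f\in P$, and put $y^*=x^*+Mf\in K$ and
\begin{equation*}
    F'=\{t\cat j\in T:\ t\in F,\ j\in D_f\}.
\end{equation*}
The set $F'$ is finite, and its elements have rank less than $\gamma$. For $t\in F$ and $j\in D\setminus D_f$, inequality \eqref{EqMono} and Lemma \ref{LemV} give
\begin{equation}\label{EqRepair}
    \varphi_t(y^*)\leq\varphi_t(x^*)\leq v_j(x^*)+M=v_j(y^*).
\end{equation}
Let $s\in T$ not lie above $F'$. One of the following three cases occurs.
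\begin{itemize}
    \item The sequence $s$ does not lie above $F$. Then $\varphi_s(y^*)\leq\varphi_s(x^*)\leq\ell(x^*)\leq\ell(y^*)$.
    \item We have $s\in F$. Then \eqref{EqRepair}, with any $j\notin D_f$, gives $\varphi_s(y^*)\leq\ell(y^*)$.
    \item We have $s\sqsupseteq t\cat j$ with $t\in F$ and $j\notin D_f$. By \eqref{EqRepair} and \eqref{EqPhi}, $t\cat j$ is safe for $y^*$. So $\varphi_s(y^*)\leq\ell(y^*)$ by Lemma \ref{LemSafe}.
\end{itemize}
The induction hypothesis, applied to $\gamma$, $F'$ and $y^*$, now gives $y^*\in A^{(\gamma)}$.
\end{proof}

In the applications only the roots need to be examined.

\begin{prop}\label{PropRoots}
Let $\alpha\geq 1$ be an ordinal such that $\{\rho(r):r\in\Gamma\}=\{\beta:\beta<\alpha\}$. Suppose that for every $x^*\in K$ the set
\begin{equation*}
    F(x^*)=\{r\in\Gamma:\ \varphi_r(x^*)>v_\emptyset(x^*)\}
\end{equation*}
is finite. Then the set $A$ defined by \eqref{EqA} has the following properties.
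\begin{enumerate}
    \item $A^{(\alpha)}=K$.
    \item $A$ contains every $x^*\in K$ with $F(x^*)=\emptyset$.
    \item For each $\beta<\alpha$ there is $r\in\Gamma$ such that $\varphi_r\leq\ell$ on $A^{(\beta)}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $x^*\in K$. The roots outside $F(x^*)$ are safe for $x^*$. By Lemma \ref{LemSafe}, $\varphi_s(x^*)\leq\ell(x^*)$ for every $s$ not lying above $F(x^*)$. This proves (2), and by Lemma \ref{LemUpper} it also shows that $x^*\in A^{(\alpha)}$. Conversely, $A^{(\alpha)}\subseteq K$ because $K$ is weak$^*$ closed. Assertion (3) follows from Lemma \ref{LemLower}.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{ThmMain}
Let $X$ be a non-reflexive Banach space and let $\alpha\geq1$ be any countable ordinal. There is a norm closed convex set $A$ with $B_{X^*}\subseteq A\subseteq X^*$ such that $A^{(\alpha)}=X^*$, while each $A^{(\beta)}$ with $\beta<\alpha$ lies in a closed half-space. In particular, $A$ has order $\alpha$.
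\end{theorem}

\begin{proof}
Take an $\omega$-system from Lemma \ref{LemSystem}. Let $K=X^*$ and $\Gamma=\mathbb{N}=\{1,2,\dots\}$, let $\rho$ map $\mathbb{N}$ onto $\{\beta:\beta<\alpha\}$, and let $\varphi_n$ be the constant function $-n$. Since $v_\emptyset(x^*)\geq-\norm{x^*}$, we have
\begin{equation*}
    F(x^*)\subseteq\{n\in\mathbb{N}:\ n<\norm{x^*}\}.
\end{equation*}
This set is always finite, and it is empty for $x^*\in B_{X^*}$. By Proposition \ref{PropRoots}, $A^{(\alpha)}=X^*$ and $B_{X^*}\subseteq A$.

Let $u^{**}\in X^{**}$ be a weak$^*$ cluster point of the net $(u_j)_{j\in D}$. Then $u^{**}\geq\ell$ on $X^*$. Also $u^{**}\neq0$, because $u^{**}(f)=1$ for $f\in P$. Given $\beta<\alpha$, Proposition \ref{PropRoots}(3) provides $n$ such that
\begin{equation*}
    A^{(\beta)}\subseteq\{x^*\in X^*:\ u^{**}(x^*)\geq-n\}.\qedhere
\end{equation*}
\end{proof}

Constant functions $\varphi_r$ can serve only countably many roots. To reach ordinals of uncountable cofinality we use a biorthogonal system instead.

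\begin{prop}\label{PropLong}
Suppose that $X$ has a $\kappa$-system and a biorthogonal system $(x_r,x_r^*)_{r\in\Gamma}$ satisfying \eqref{EqIndep}. If $1\leq\alpha\leq\kappa^+$ and $|\alpha|\leq|\Gamma|$, then $X^*$ contains a norm closed convex set of order $\alpha$.
\end{prop}

\begin{proof}
Let $\rho$ map $\Gamma$ onto $\{\beta:\beta<\alpha\}$, and put
\begin{equation*}
    K=\Big\{x^*\in X^*:\ v_\emptyset(x^*)\geq0,\ \sum_{r\in\Gamma}|x^*(x_r)|\leq2\Big\},\qquad\varphi_r(x^*)=x^*(x_r)-1.
\end{equation*}
The set $K$ is weak$^*$ closed and convex. By \eqref{EqIndep} and Lemma \ref{LemV}, these data have the invariance properties required in the construction. If $x^*\in K$ and $r\in F(x^*)$, then $x^*(x_r)>1$. So $F(x^*)$ has at most one element, and Proposition \ref{PropRoots} gives $A^{(\alpha)}=K$.

For $\beta<\alpha$, choose $r$ with $\varphi_r\leq\ell$ on $A^{(\beta)}$. By \eqref{EqIndep} we have $2x_r^*\in K$ and $\varphi_r(2x_r^*)=1>0=\ell(2x_r^*)$. Hence $A^{(\beta)}\neq K$.
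\end{proof}

A Banach space $X$ is WLD if and only if it has a biorthogonal system $(x_r,x_r^*)_{r\in\Gamma}$ such that the $x_r$ span a dense subspace and $\{r:x^*(x_r)\neq0\}$ is countable for each $x^*\in X^*$. In that case $(B_{X^*},w^*)$ is a Corson compact space, so every point in the weak$^*$ closure of a bounded set is the limit of a sequence from that set. See \cite[Chapter 5]{HMVZ} for these facts.

\begin{theorem}\label{ThmUncountable}
Let $X$ be a Banach space.
\begin{enumerate}
    \item If $X$ is WLD, non-separable and non-reflexive, then the orders of convex subsets of $X^*$ are precisely the ordinals $\alpha\leq\omega_1$.
    \item If $X$ has infinite density $\kappa$ and contains an isomorphic copy of $\ell_1(\kappa)$, then they are precisely the ordinals $\alpha<\kappa^+$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases $X^*$ itself has order $0$.

(1) Take a biorthogonal system as above. Its index set $\Gamma$ is uncountable. Take also an $\omega$-system with $P$ countable. Each $f\in P$ vanishes at all but countably many $x_r$. Each $u_j$ is in the closed span of countably many $x_r$, so $x_r^*(u_j)=0$ for all but countably many $r$. After removing a countable set from $\Gamma$ we therefore have \eqref{EqIndep}. Proposition \ref{PropLong} now gives all orders $1\leq\alpha\leq\omega_1$.

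Conversely, let $A\subseteq X^*$. Every point of $A^{(\omega_1+1)}$ is the weak$^*$ limit of a bounded sequence in $A^{(\omega_1)}$. This sequence lies in some $A^{(\beta)}$ with $\beta<\omega_1$, so its limit lies in $A^{(\omega_1)}$. Thus $A$ has order at most $\omega_1$.

(2) Lemma \ref{LemSystem}(2) and Proposition \ref{PropLong} give all orders $1\leq\alpha<\kappa^+$. Conversely, let $A\subseteq X^*$. Bounded subsets of $X^*$ have weight at most $\kappa$ in the weak$^*$ topology. So each $A^{(\kappa^+)}\cap nB_{X^*}$ has a weak$^*$ dense subset $Q_n$ with $|Q_n|\leq\kappa$. As $\kappa^+$ is regular, $\bigcup_nQ_n\subseteq A^{(\beta)}$ for some $\beta<\kappa^+$. Then $A^{(\beta+2)}\subseteq A^{(\kappa^++1)}\subseteq A^{(\beta+1)}$, and the order of $A$ is at most $\beta+1$.
\end{proof}

We turn to absolutely convex sets, for which we need two known results. The first is \cite[Lemma 1]{Ost11} combined with transfinite induction; see also \cite[Section 3]{Ost23}. The second is due to Davis and Johnson \cite{DJ}, and is used in this form in \cite{Ost87}.

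\begin{lemma}\label{LemLift}
Let $Z$ be a closed subspace of $X$ and let $q\colon X^*\to Z^*$ be the restriction map. Then $(q^{-1}(A))^{(\beta)}=q^{-1}(A^{(\beta)})$ for all $A\subseteq Z^*$ and all ordinals $\beta$.
\end{lemma}

\begin{lemma}\label{LemDJ}
Every non-quasi-reflexive Banach space contains a seminormalized basic sequence $(z_i)_{i=1}^\infty$ for which there are pairwise disjoint infinite sets $N_1,N_2,\ldots\subseteq\mathbb{N}$ with
\begin{equation*}
    \sup_{m,n}\Big\|\sum_{i\in N_m,\ i\leq n}z_i\Big\|<\infty.
\end{equation*}
\end{lemma}

Fix such a sequence, scaled so that the supremum is at most $1$. Let $Z$ be its closed span and let $(z_i^*)$ be the biorthogonal functionals in $Z^*$. They form a bounded weak$^*$ null sequence. Elements of $\operatorname{span}\{z_i^*:i\in\mathbb{N}\}$ will be called finitely supported.

Fix also a countable ordinal $\alpha\geq1$. For a countable ordinal $\gamma>0$ and $n\in\mathbb{N}$, write $\gamma[n]$ for $\gamma[\{0,\dots,n-1\}]$, computed with $\kappa=\omega$. We define a set $S$ of finite strictly increasing sequences in $\mathbb{N}$, writing $n(t)$ for the last entry of $t$. Every sequence $(n)$ of length one is in $S$, is called a root, and has rank $\rho((n))=\alpha[n]$. If $t\in S$ and $\rho(t)>0$, then for each $n>n(t)$ the sequence $t\cat n$ is in $S$ and has rank $\rho(t)[n]$. There are no other elements.

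Since $S$ is countably infinite, we may index the sets in Lemma \ref{LemDJ} as $(N_t)_{t\in S}$. For $t\in S$ and $n\in\mathbb{N}$ put
\begin{equation*}
    w_{t,n}=2^{-n(t)}\sum_{i\in N_t,\ i\leq n}z_i,\qquad\text{so that}\qquad\norm{w_{t,n}}\leq2^{-n(t)}.
\end{equation*}
Let $y_t=0$ for roots $t$, and $y_{t\cat n}=y_t+w_{t,n}$ whenever $t\cat n\in S$. Define continuous seminorms on $Z^*$ and a norm closed absolutely convex set by
\begin{equation*}
    p_t(x^*)=\limsup_{n\to\infty}|x^*(y_t+w_{t,n})|,\qquad G=\{x^*\in Z^*:\ p_t(x^*)\leq1\text{ for all }t\in S\}.
\end{equation*}

If $s\sqsupseteq t$, then $y_s+w_{s,n}-y_t$ is a sum of vectors $w_{t',m}$, one for each $t'$ with $s\sqsupseteq t'\sqsupseteq t$. The numbers $n(t')$ are distinct and at least $n(t)$, so this sum has norm at most $2^{1-n(t)}$. We obtain
\begin{align}
    p_s(x^*)&\leq|x^*(y_t)|+2^{1-n(t)}\norm{x^*}\qquad(s\sqsupseteq t),\label{EqP1}\\
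    |x^*(y_t)|&\leq p_t(x^*)+2^{-n(t)}\norm{x^*}.\label{EqP2}
\end{align}
Taking $t$ to be a root in \eqref{EqP1} shows that $B_{Z^*}\subseteq G$.

\begin{lemma}\label{LemAbsLower}
If $t\in S$ and $\beta\leq\rho(t)$, then $p_t\leq1$ on $G^{(\beta)}$.
\end{lemma}

\begin{proof}
As in Lemma \ref{LemLower}, only the successor step of the induction needs an argument. Let $\rho(t)\geq\beta+1$, and let $x^*$ be in the weak$^*$ closure of $G^{(\beta)}\cap RB_{Z^*}$. For all large $n$ we have $t\cat n\in S$ and $\rho(t\cat n)\geq\beta$. By the induction hypothesis and \eqref{EqP2}, $|y^*(y_{t\cat n})|\leq1+2^{-n}R$ for all $y^*\in G^{(\beta)}\cap RB_{Z^*}$. The same inequality then holds for $x^*$. Letting $n\to\infty$ gives $p_t(x^*)\leq1$.
\end{proof}

\begin{lemma}\label{LemAbsUpper}
Let $\beta\geq1$, and let $F\subseteq S$ be a finite set of pairwise $\sqsupseteq$-incomparable sequences of rank less than $\beta$. Let $(x_k^*)$ be a sequence of finitely supported functionals converging weak$^*$ to $x^*$. Suppose that $p_s(x_k^*)\leq1$ for every $k$ and every $s\in S$ not lying above $F$. Then $x^*\in G^{(\beta)}$.
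\end{lemma}

\begin{proof}
We use induction on $\beta$. If $F=\emptyset$, then all $x_k^*$ are in $G$, and $x^*\in G^{(1)}$. Otherwise let $\gamma=\max_{t\in F}\rho(t)<\beta$. For $t\in F$ and $k\in\mathbb{N}$, pick $i(t,k)\in N_t$ with $i(t,k)\geq k$, and put
\begin{equation*}
    c_{t,k}=-2^{n(t)}\lim_{n\to\infty}x_k^*(y_t+w_{t,n}),\qquad h_k^*=x_k^*+\sum_{t\in F}c_{t,k}\,z^*_{i(t,k)}.
\end{equation*}
The sequence under the limit is eventually constant, because $x_k^*$ is finitely supported. Since $\norm{y_t+w_{t,n}}\leq1$, the numbers $c_{t,k}$ are bounded in $k$. Hence the finitely supported functionals $h_k^*$ converge weak$^*$ to $x^*$, and it suffices to prove that $h_k^*\in G^{(\gamma)}$ for each $k$.

Fix $k$. For $i\in N_t$, the functional $z_i^*$ vanishes at $y_s+w_{s,n}$ unless $s\sqsupseteq t$, and $z_i^*(y_t+w_{t,n})=2^{-n(t)}$ for $n\geq i$. It follows that $p_s(h_k^*)=p_s(x_k^*)\leq1$ for every $s$ not lying above $F$. Since the elements of $F$ are incomparable, it also follows that there is $m$ with
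\begin{equation*}
    h_k^*(y_t+w_{t,n})=0\qquad(t\in F,\ n\geq m).
\end{equation*}
Enlarge $m$ so that $2^{1-m}\norm{h_k^*}\leq1$. Then $p_t(h_k^*)=0$ for $t\in F$. Moreover, \eqref{EqP1} gives $p_s(h_k^*)\leq1$ whenever $s\sqsupseteq t\cat n$ with $t\in F$ and $n\geq m$. Altogether, $p_s(h_k^*)\leq1$ for every $s$ not lying above
\begin{equation*}
    F'=\{t\cat n\in S:\ t\in F,\ n<m\}.
\end{equation*}
This is a finite set of pairwise incomparable sequences of rank less than $\gamma$. If it is empty, then $h_k^*\in G$. If not, then $\gamma\geq1$, and the induction hypothesis applied to the constant sequence with value $h_k^*$ gives $h_k^*\in G^{(\gamma)}$.
\end{proof}

These two lemmas yield the last main result.

\begin{theorem}\label{ThmAbs}
Let $X$ be a non-quasi-reflexive Banach space and let $\alpha\geq 1$ be any countable ordinal. There is a norm closed absolutely convex set $A$ with $B_{X^*}\subseteq A\subseteq X^*$ such that $A^{(\alpha)}=X^*$, while no $A^{(\beta)}$ with $\beta<\alpha$ is norm dense.
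\end{theorem}

\begin{proof}
Let $Z\subseteq X$ and $G\subseteq Z^*$ be as above. Given $x^*\in Z^*$, the functionals $x_k^*=\sum_{i\leq k}x^*(z_i)z_i^*$ converge weak$^*$ to $x^*$, and their norms are bounded by some $R$. Let $F$ be the finite set of roots $(n)$ with $2^{1-n}R>1$. By \eqref{EqP1}, $p_s(x_k^*)\leq1$ for all $k$ and all $s$ not lying above $F$. Every root has rank less than $\alpha$, so Lemma \ref{LemAbsUpper} gives $x^*\in G^{(\alpha)}$. Thus $G^{(\alpha)}=Z^*$.

If $\beta<\alpha$, some root $t$ has rank at least $\beta$. Then $p_t\leq1$ on $G^{(\beta)}$ by Lemma \ref{LemAbsLower}. The continuous seminorm $p_t$ is not zero, since $p_t(z_i^*)=2^{-n(t)}$ for $i\in N_t$.

Let $A=q^{-1}(G)$, with $q$ as in Lemma \ref{LemLift}. This set is norm closed and absolutely convex, and it contains $B_{X^*}$. By that lemma $A^{(\alpha)}=X^*$, and for $\beta<\alpha$ the set $A^{(\beta)}$ lies in a proper closed set of the form $\{p_t\circ q\leq1\}$.
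\end{proof}

\section{Remarks and open problems}

The sets in Theorems \ref{ThmMain} and \ref{ThmAbs} may be taken open instead of closed. Indeed, the interior of $A$ is norm dense in $A$, so the two sets have the same derived sets of all orders $\beta\geq1$. Theorem \ref{ThmMain} also holds for complex spaces, as one sees by passing to real parts of functionals.

For successor $\alpha$, the construction with $K=X^*$ and a single root $r$, where $\rho(r)=\alpha-1$ and $\varphi_r=0$, gives a convex cone $A$ with $A^{(\alpha-1)}\neq A^{(\alpha)}=X^*$. No cone can play this role for a countable limit ordinal $\alpha$. To see this, suppose that $A$ is a convex cone with $A^{(\alpha)}=X^*$. By the Baire theorem, some $A^{(\beta)}$ with $\beta<\alpha$ is norm dense in a ball, with centre $x^*$ say. For large enough $\gamma<\alpha$ the convex cone $A^{(\gamma)}$ contains both this ball and $-x^*$, and so it equals $X^*$. The category argument does not obstruct Theorem \ref{ThmMain}, where the set contains a ball from the start.

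Weak$^*$ density cannot be added to Theorem \ref{ThmUncountable}(1). Let $X=Y\oplus W$, where $Y$ is non-reflexive with separable dual and $W$ is a non-separable reflexive space. If $A\subseteq X^*$ is convex and weak$^*$ dense, then $A^{(\omega_1)}=X^*$. So for some countable $\beta$ the norm closure $Q$ of $A^{(\beta)}$ contains $Y^*$. Being closed and convex, $Q$ then has the form $Y^*\oplus Q_0$ with $Q_0$ closed and convex in $W^*$. Hence $Q$ is weak$^*$ closed, and $X^*=Q\subseteq A^{(\beta+1)}$. Thus $A$ has countable order.

We have not determined the possible orders for arbitrary non-separable spaces. The argument for the upper bound in Theorem \ref{ThmUncountable}(2) shows that convex sets have countable order whenever all bounded convex subsets of $X^*$ are weak$^*$ separable. We do not know whether this is the only obstruction.

\begin{question}
Suppose that $X$ is non-reflexive and that some bounded convex subset of $X^*$ is not weak$^*$ separable. Must $X^*$ contain a convex set of order $\omega_1$?
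\end{question}

In every case settled above, the orders that occur form an initial segment of the ordinals.

\begin{question}
If $X^*$ contains a convex set of order $\alpha$, does it contain convex sets of all smaller orders?
\end{question}

\end{document}
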